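\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Littlewood identities for Macdonald polynomials]
{Rogers--Szeg\H{o} recurrences and Littlewood identities
for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warnaar's two-parameter Littlewood identity and its bounded form are
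lifted from Hall--Littlewood to Macdonald polynomials. The coefficients
are the unique solution of two three-term recurrences on Young's lattice.
The same method proves the conjectures of Lee, Rains and Warnaar on
Littlewood sums and Koornwinder integrals for partitions with empty
$2$-core, and a conjecture of Letellier and Rodriguez-Villegas attached to
the real projective plane.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

The Rogers--Szeg\H{o} polynomials are determined by $H_0=1$ and
\begin{equation}\label{RS}
H_{m+1}(z;t)=(1+z)H_m(z;t)-z(1-t^m)H_{m-1}(z;t).
\end{equation}
Warnaar \cite[Theorem 1.1]{W} proved that the Hall--Littlewood functions
satisfy
\begin{multline}\label{War}
\sum_{\la}\prod_{i\text{ odd}}a^{m_i(\la)}H_{m_i(\la)}(b/a;t)
\prod_{i\text{ even}}H_{m_i(\la)}(ab;t)\,P_{\la}(x;t)\\
=\prod_{i\geq 1}\frac{(1+ax_i)(1+bx_i)}{1-x_i^2}
\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j},
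\end{multline}
where $m_i(\la)$ counts the parts of $\la$ equal to $i$. The choices
$(a,b)=(1,0)$, $(0,0)$, $(1,-1)$ and $(1,-t)$ give four summations of
Macdonald \cite{M}. The choices $(1,t^{1/2})$ and $(t^{1/2},-t^{1/2})$ give
two of Kawanaka \cite{K91,K99}.

This result has been extended in several directions. Venkateswaran \cite{V}
found integral analogues, and Rains and Warnaar \cite{RW} a bounded form.
Chen and Ding \cite{CD} and Gavrilova and Korotkikh \cite{GK} obtained
versions for spin Hall--Littlewood functions, and \cite{GK} also treats spin
$q$-Whittaker functions; see \cite{FG} for related identities. These
extensions of \eqref{War} do not cover the Macdonald polynomials
$P_{\la}(x;q,t)$. At that level the four sums of Macdonald have
$q$-analogues \cite[p.~349]{M}, which combine into two one-parameter
families \cite{W}. A $q$-analogue of Kawanaka's first sum was conjectured in
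\cite{K99} and proved by Langer, Schlosser and Warnaar \cite{LSW}. For
Kawanaka's second sum, Lee, Rains and Warnaar \cite{LRW} conjectured a
$q$-analogue supported on partitions with empty $2$-core. Albion \cite{A}
proved its Schur case $q=t$.

Our first theorem lifts \eqref{War} to Macdonald polynomials, keeping both
parameters and allowing a bound on the largest part. What persists for
general $q$ is the recurrence \eqref{RS}, which becomes a pair of
recurrences on Young's lattice.

Let $k$ be a positive integer or $\infty$. Write $\nu\gtrdot\la$ if $\nu$ is
obtained from $\la$ by adding one square. If that square is $(i,j)$, put
$\chi_{\nu/\la}=q^{j-1}t^{1-i}$ and
\[
\Psi_{\nu/\la}=(1+abq^{2k-j}t^{i-1})\,\psi_{\nu/\la},\qquad
\Phi_{\nu/\la}=(1-q^{2k-j+1}t^{i-1})\,\varphi_{\nu/\la}.
\]
Here $\psi$ and $\varphi$ are the Pieri coefficients recalled in
\eqref{psiphi}. Also put
\[
\theta_{\la}=\sum_{j=1}^{2k}q^{2k-j}t^{\la'_j},\qquad
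\theta^*_{\la}=\sum_{j=1}^{2k}q^{j-1}t^{-\la'_j}.
\]
For $k=\infty$ we take limits with $\abs{q}<1$, so that $\Psi=\psi$,
$\Phi=\varphi$ and $\theta_{\la}=1/(1-q)$. The recurrences are
\begin{subequations}\label{rec}
\begin{align}
\sum_{\nu\gtrdot\la}\Psi_{\nu/\la}h_{\nu}
&=(a+b)\theta_{\la}h_{\la}+\sum_{\mu\lessdot\la}\Phi_{\la/\mu}h_{\mu},
\label{rec1}\\
\sum_{\nu\gtrdot\la}\chi_{\nu/\la}\Psi_{\nu/\la}h_{\nu}
&=(a+b)\theta^*_{\la}h_{\la}
-\frac{ab}{t}\sum_{\mu\lessdot\la}\chi_{\la/\mu}\Phi_{\la/\mu}h_{\mu},
\label{rec2}
\end{align}
\end{subequations}
where all partitions have largest part at most $2k$. Finally, let $K_{\la}$
be the monic Koornwinder polynomial in $x_1,\dots,x_n$, and abbreviate
\[
\mathcal K_k(x;t_0,t_1,t_2,t_3)
=(x_1\cdots x_n)^kK_{(k^n)}(x;q,t;t_0,t_1,t_2,t_3)
\]
and
\[
\Pi(x)=\prod_{i<j}\frac{(tx_ix_j;q)_{\infty}}{(x_ix_j;q)_{\infty}}.
\]
In a list of parameters, $\pm u$ stands for the two entries $u,-u$.

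\begin{theorem}\label{thm1}
The recurrences \eqref{rec} have a unique solution
$h_{\la}=h^{(k)}_{\la}\in\Q(a,b,q,t)$ with $h_0=1$. For finite $k$ and
$x=(x_1,\dots,x_n)$,
\begin{equation}\label{masterk}
\sum_{\la_1\leq 2k}h^{(k)}_{\la}P_{\la}(x;q,t)
=\mathcal K_k(x;-a,-b,\pm q^{1/2}).
\end{equation}
For $k=\infty$ and any number of variables,
\begin{equation}\label{master}
\sum_{\la}h^{(\infty)}_{\la}P_{\la}(x;q,t)
=\Pi(x)\prod_{i\geq 1}
\frac{(-ax_i;q)_{\infty}(-bx_i;q)_{\infty}}{(x_i^2;q^2)_{\infty}}.
\end{equation}
At $q=0$ the solution is
\begin{equation}\label{q0}
h^{(k)}_{\la}=
\prod_{\substack{1\leq i<2k\\ i\textup{ odd}}}a^{m_i(\la)}H_{m_i(\la)}(b/a;t)
\prod_{\substack{1\leq i<2k\\ i\textup{ even}}}H_{m_i(\la)}(ab;t).
\end{equation}
\end{theorem}

Thus $q=0$ recovers \eqref{War} and its bounded form from \cite{RW}. The
system \eqref{rec} can be solved triangularly (Lemma~\ref{lemtri}). For
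example,
\[
h^{(\infty)}_{(2,1)}=
\frac{(a+b)\bigl(qa^2+(1+qt)ab+qb^2+1-q-q^2t+q^2t^2\bigr)}{(1-q)^2(1-q^2t)}.
\]
The quadratic factor is irreducible, and we claim no product formula for
general $a$ and $b$. Products do occur at $(a,b)=(1,-1)$, $(1,-t)$ and
$((qt)^{1/2},-(qt)^{1/2})$, where \eqref{master} becomes three of
Macdonald's $q,t$-sums. We shall solve \eqref{rec} in product form at two
more points, $(t^{1/2},-t^{1/2})$ and $(1,-(qt)^{1/2})$. We shall also
evaluate a companion sum that lies outside the family \eqref{masterk}.

For a square $s=(i,j)\in\la$ with arm-length $a(s)$ and leg-length $l(s)$,
let $\eps(s)=(-1)^{a(s)+l(s)}$. Write $\core(\la)=0$ if $\la$ has empty
$2$-core, that is, if its diagram can be tiled by dominoes. For such $\la$
define
\begin{gather*}
\kappa_{\la}=\prod_{s\in\la}\bigl(q^{1-\la_i}t^{i-1}\bigr)^{\eps(s)}\cdot
\frac{\prod_{\eps(s)=1}(1-q^{a(s)}t^{l(s)+1})}
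{\prod_{\eps(s)=-1}(1-q^{a(s)+1}t^{l(s)})},\\
\kappa^{(k)}_{\la}=\kappa_{\la}\,
\frac{\prod_{i+j\text{ even}}(1-q^{2k-j+1}t^{i-1})}
{\prod_{i+j\text{ odd}}(1-q^{2k-j}t^{i})},\qquad
\eta_{\la}=\prod_{s\in\la}\bigl(q^{j-1}t^{1-i}\bigr)^{(-1)^{i+j}},
\end{gather*}
where every product runs over squares of $\la$. For arbitrary $\la$ define
\[
\zeta_{\la}=\prod_{s\in\la}
\frac{1-q^{a(s)+1/2}t^{l(s)+1/2}}{1-q^{a(s)+1}t^{l(s)}},\qquad
\zeta^{(k)}_{\la}=\zeta_{\la}\prod_{s\in\la}
\frac{1-q^{2k-j+1}t^{i-1}}{1-q^{2k-j+1/2}t^{i-1/2}}.
\]

\begin{theorem}\label{thm2}
For $k$ a positive integer and $x=(x_1,\dots,x_n)$,
\begin{subequations}\label{B}
\begin{align}
\sum_{\substack{\la_1\leq 2k\\ \core(\la)=0}}
\kappa^{(k)}_{\la}P_{\la}(x;q,t)
&=\mathcal K_k(x;\pm q^{1/2},\pm t^{1/2}),\label{B1}\\
\sum_{\substack{\la_1\leq 2k\\ \core(\la)=0}}
\frac{\eta_{\la}^{-1}+q^k\eta_{\la}}{1+q^k}\,
\kappa^{(k)}_{\la}P_{\la}(x;q,t)
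&=\mathcal K_k(x;\pm 1,\pm(qt)^{1/2}),\label{B2}\\
\sum_{\la_1\leq 2k}\zeta^{(k)}_{\la}P_{\la}(x;q,t)
&=\mathcal K_k(x;-1,(qt)^{1/2},\pm q^{1/2}).\label{B3}
\end{align}
\end{subequations}
\end{theorem}

Letting $k\to\infty$ and using \eqref{limit} below, we obtain three
Littlewood identities.

\begin{corollary}\label{cor1}
As formal series,
\begin{subequations}\label{L}
\begin{align}
\sum_{\core(\la)=0}\kappa_{\la}P_{\la}(x;q,t)
&=\Pi(x)\prod_{i\geq 1}
\frac{(tx_i^2;q^2)_{\infty}}{(x_i^2;q^2)_{\infty}},\label{L1}\\
\sum_{\core(\la)=0}\eta_{\la}^{-1}\kappa_{\la}P_{\la}(x;q,t)
&=\Pi(x)\prod_{i\geq 1}
\frac{(qtx_i^2;q^2)_{\infty}}{(qx_i^2;q^2)_{\infty}},\label{L2}\\
\sum_{\la}\zeta_{\la}P_{\la}(x;q,t)
&=\Pi(x)\prod_{i\geq 1}
\frac{((qt)^{1/2}x_i;q)_{\infty}}{(x_i;q)_{\infty}}.\label{L3}
\end{align}
\end{subequations}
\end{corollary}

Identities \eqref{L1} and \eqref{L2} settle \cite[Conjecture 9.5]{LRW}, and
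\eqref{B1} and \eqref{B2} settle \cite[Conjecture 9.4]{LRW}. By
\eqref{coef}, the latter two are equivalent to the evaluation of the
vanishing integrals in \cite[Conjecture 9.2]{LRW}, and it is in that form
that we prove them. All three conjectures were proved for $q=t$ in \cite{A}.

The identity \eqref{L3} reduces to $\sum_{\la}s_{\la}$ at $q=t$ and to
$\sum_{\la}P_{\la}(x;t)$ at $q=0$. In terms of modified Macdonald
polynomials it is a conjecture of Letellier and Rodriguez-Villegas
\cite[\S1.2]{LRV}, which arose from character varieties of the punctured
real projective plane; see Corollary~\ref{cor2}.

We can also say exactly when \eqref{master} is supported on partitions with
empty $2$-core.

\begin{proposition}\label{prop1}
Let $a,b$ lie in an extension field of $\Q(q,t)$. Then
$h^{(\infty)}_{\la}=0$ for all $\la$ with nonempty $2$-core if and only if
$b=-a$ and $a^2\in\{1,t,qt\}$.
\end{proposition}

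The reduction of bounded Littlewood identities to Koornwinder integrals is
due to Rains and Warnaar \cite{RW}. The idea of determining such an integral
from operators that it annihilates comes from Rains and Vazirani \cite{RV},
who worked with affine Hecke algebras. We use first-order $q$-difference
operators, found by an integration by parts in the spirit of Aomoto
\cite{Ao}. Pieri rules were used to reduce a Littlewood identity to
rational function identities in \cite{LSW}, and the boundary vectors of
\cite{GK} are likewise characterised by two linear relations. The
conjectural branching rule of \cite{LRW} and its elliptic relatives are not
treated here.

Section~\ref{sec2} collects the known facts that we need.
Section~\ref{sec3} proves the two theorems. Section~\ref{sec4} uses
$\la$-rings to derive the conjecture of Letellier and Rodriguez-Villegas and
Proposition~\ref{prop1}.

\section{Macdonald and Koornwinder polynomials}\label{sec2}

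We follow \cite[Chapter VI]{M}. For $s=(i,j)\in\la$ we have $a(s)=\la_i-j$,
$l(s)=\la'_j-i$, $a'(s)=j-1$, $l'(s)=i-1$ and
\[
b_{\la}(s)=\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}}.
\]
For $\nu\gtrdot\la$, let $R$ and $C$ be the sets of squares of $\la$ in the
row and in the column of the added square. Then
\begin{equation}\label{psiphi}
\psi_{\nu/\la}(q,t)=\prod_{s\in R}\frac{b_{\la}(s)}{b_{\nu}(s)},\qquad
\varphi_{\nu/\la}(q,t)=
\frac{1-t}{1-q}\prod_{s\in C}\frac{b_{\nu}(s)}{b_{\la}(s)}.
\end{equation}

From now on $N=2k$, and $k$ is finite unless stated otherwise. A partition
with at most $N$ parts has empty $2$-core if and only if exactly $k$ of the
numbers $\la_i+i$, $1\leq i\leq N$, are even \cite[Lemma 2.1]{LRW}. In that
case half of its squares have $\eps(s)=1$, half have $i+j$ even, and
\cite[Lemma 2.2]{LRW}
\begin{equation}\label{stat}
\sum_{s\in\la}\eps(s)\bigl(l(s)+2l'(s)\bigr)
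=-\sum_{s\in\la}(-1)^{i+j}\,l'(s).
\end{equation}
By conjugation, the same holds with arms in place of legs.

Let $\mathcal A$ be the algebra of symmetric Laurent polynomials in
$y_1,\dots,y_N$, with $q^{1/4}$ and $t^{1/4}$ adjoined to the scalars. It has
the basis $P_{\la}=P_{\la}(y;q,t)$ indexed by dominant weights
$\la_1\geq\dots\geq\la_N$ in $\Z^N$, where
$P_{\la+(1^N)}=y_1\cdots y_NP_{\la}$. These polynomials are regular at $t=0$
and remain a basis there. If $\bar f(y)=f(1/y)$, then
$\bar P_{\la}=P_{\la^*}$ with $\la^*=(-\la_N,\dots,-\la_1)$. We write
\[
u_i=u_i(\la)=q^{\la_i}t^{N-i},\qquad p_{\pm1}=\sum_iy_i^{\pm1},\qquad
[x]=x^{1/2}-x^{-1/2},
\]
and $\e_i$ for the $i$th unit vector. Terms indexed by non-dominant weights
are always omitted.

Put $y^0=(t^{(N-1)/2},t^{(N-3)/2},\dots,t^{(1-N)/2})$ and
$\hat P_{\la}=P_{\la}/P_{\la}(y^0)$. The evaluation and Pieri formulas
\cite[\S VI.6]{M} read
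\begin{gather}
P_{\la}(y^0)=\prod_{i<j}\prod_{r=0}^{\la_i-\la_j-1}
\frac{[q^rt^{j-i+1}]}{[q^rt^{j-i}]},\label{eval}\\
p_{\pm1}\hat P_{\la}=\sum_iA_i^{\pm}\hat P_{\la\pm\e_i},\qquad
A_i^{\pm}=\prod_{j\neq i}\frac{[t^{\pm1}u_i/u_j]}{[u_i/u_j]}.\label{Pieri}
\end{gather}
In the monic normalisation write
$p_{\pm1}P_{\la}=\sum_i\psi_i^{\pm}P_{\la\pm\e_i}$. When $\la$ is a
partition, and $\nu=\la+\e_i$ or $\mu=\la-\e_i$ respectively is a partition,
\begin{equation}\label{monic}
\psi_i^+=\psi_{\nu'/\la'}(t,q),\qquad
(1-u_i)\psi_i^-=(1-tu_i/q)\,\varphi_{\la'/\mu'}(t,q).
\end{equation}
The first formula is \cite[VI, (6.24)]{M}. The second follows from the
first, because $p_{-1}$ is adjoint to $p_1$ for the torus scalar product. For
that scalar product the $P_{\la}$ are orthogonal, with squared norm
proportional to \cite[\S VI.9, Example 1]{M}
\[
\prod_{s\in\la}\frac{1}{b_{\la}(s)}\,
\frac{1-q^{a'(s)}t^{N-l'(s)}}{1-q^{a'(s)+1}t^{N-l'(s)-1}}.
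\]

For a Laurent polynomial $g(z)$ define an operator on $\mathcal A$ by
\[
E(g)=\sum_{i=1}^Ng(y_i)\prod_{j\neq i}\frac{ty_i-y_j}{y_i-y_j}\,T_i,
\]
where $T_i$ replaces $y_i$ by $qy_i$. Then $E(1)$ is Macdonald's operator,
and $E(1)P_{\la}=(u_1+\dots+u_N)P_{\la}$. Directly from the definition,
\begin{equation}\label{comm}
E(g)p_{\pm1}-p_{\pm1}E(g)=(q^{\pm1}-1)E(z^{\pm1}g).
\end{equation}
Taking $g=1$ gives
\begin{equation}\label{Ez}
E(z^{\pm1})P_{\la}=\sum_iu_i\psi_i^{\pm}P_{\la\pm\e_i},\qquad
E(z^{\pm1})\hat P_{\la}=\sum_iu_iA_i^{\pm}\hat P_{\la\pm\e_i}.
\end{equation}

For $\bt=(t_0,t_1,t_2,t_3)$, the Koornwinder polynomials \cite{Ko} in $k$
variables are orthogonal on the unit torus with respect to
\[
\Delta(z)=\prod_{i=1}^k
\frac{(z_i^{\pm2};q)_{\infty}}{\prod_{r=0}^3(t_rz_i^{\pm1};q)_{\infty}}
\prod_{1\leq i<j\leq k}
\frac{(z_i^{\pm1}z_j^{\pm1};q)_{\infty}}{(tz_i^{\pm1}z_j^{\pm1};q)_{\infty}},
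\]
where a product over all choices of signs is understood. Here we take
$0<q,t<1$ and distinct $t_r\in[-1,1]$. For $f\in\mathcal A$ let
\[
I(f)=I(f;q,t;\bt)=
\frac{\int f(z_1,z_1^{-1},\dots,z_k,z_k^{-1})\Delta(z)}{\int\Delta(z)},
\]
with integrals taken against Haar measure. This is the coefficient of $K_0$
in the Koornwinder expansion of $f(z_1,z_1^{-1},\dots,z_k,z_k^{-1})$, so it
is rational in the parameters.

We need two facts. First, $\mathcal K_k(x;\bt)$ is a linear combination of
the $P_{\la}(x;q,t)$ with $\la\subset((2k)^n)$, and
\begin{equation}\label{coef}
\text{the coefficient of }P_{\la}(x;q,t)\text{ in }\mathcal K_k(x;\bt)
\text{ is }I\bigl(P_{\la'}(y;t,q);t,q;-\bt\bigr).
\end{equation}
This is \cite[Proposition 4.9]{RW}, with the sign $(-1)^{\abs{\la}}$ absorbed
by $z\mapsto-z$. It rests on Mimachi's Cauchy identity \cite{Mi}. Second,
coefficientwise in $x$ \cite[Equation (2.6.9)]{RW},
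\begin{equation}\label{limit}
\lim_{k\to\infty}\mathcal K_k(x;\bt)
=\Pi(x)\prod_{i=1}^n
\frac{\prod_{r=0}^3(t_rx_i;q)_{\infty}}{(x_i^2;q)_{\infty}}.
\end{equation}

\section{Proofs}\label{sec3}

Put $B_0=p_1-p_{-1}$ and $g_{a,b}(z)=z^{-1}(1-az)(1-bz)$. For a linear
functional $L$ on $\mathcal A$ and an operator $B$, we write $LB$ for
$L\circ B$. Call $L$ \emph{admissible} if
\[
L(\bar f)=L(f)=L(y_1\cdots y_Nf)\quad\text{for all $f$,}\qquad
\text{and}\qquad LB_0=0.
\]
Every Koornwinder integral $I$ is clearly admissible.

\subsection{Proof of Theorem~\ref{thm1}}

We use three lemmas. The first shows that \eqref{rec} is triangular.

\begin{lemma}\label{lemtri}
Let $h$ satisfy \eqref{rec}, where $k\leq\infty$, the parameters $a,b$ are
arbitrary, and $q$ is an indeterminate or $0$. Let $\nu$ have length
$r\geq1$ and $\nu_1\leq 2k$. Then
\[
(1+abq^{2k-\nu_r}t^{r-1})\,h_{\nu}
\]
is a linear combination, with coefficients independent of $h$, of the
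$h_{\mu}$ such that $\abs{\mu}<\abs{\nu}$, or $\abs{\mu}=\abs{\nu}$ and
$\mu>\nu$ lexicographically. For $k=\infty$ the prefactor is $1$.
\end{lemma}

\begin{proof}
Let $\la$ be $\nu$ with the square $(r,\nu_r)$ removed, and subtract $t^r$
times \eqref{rec2} from \eqref{rec1}. A square $(i,j)$ added to $\la$ now
carries the factor $1-q^{j-1}t^{r+1-i}$, which vanishes for $(r+1,1)$.
Squares added in rows $i<r$ give partitions larger than $\nu$. By
\eqref{psiphi},
\[
(1-q^{\nu_r-1}t)\,\psi_{\nu/\la}=(1-t)(1-q^{\nu_r})/(1-q),
\]
which is nonzero, also at $q=0$.
\end{proof}

\begin{lemma}\label{lemint}
Let $g$ and $\pi$ be Laurent polynomials such that $\pi(1/qz)=\pi(z)$ and
\[
(1-tz^2)g(z)=z^{-1}\pi(z)\prod_{r=0}^3(1-t_rz).
\]
Then $I(E(g)f;q,t;\bt)=0$ for all $f\in\mathcal A$.
\end{lemma}

\begin{proof}
At $y=(z_1,z_1^{-1},\dots,z_k,z_k^{-1})$, the $N$ terms of $E(g)f$ are
permuted transitively by the signed permutations of the $z_i$, and these
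preserve $\Delta$. So it suffices to show that the first term integrates to
zero. With $z=z_1$, this term is
\[
g(z)\,\frac{1-tz^2}{1-z^2}\prod_{j>1}\frac{1-tzz_j^{\pm1}}{1-zz_j^{\pm1}}\;
f(qz,z^{-1},z_2,z_2^{-1},\dots).
\]
The part of $\Delta$ that depends on $z$ is $\omega(z)\omega(1/z)$, where
\[
\omega(z)=\frac{(z^2;q)_{\infty}}{\prod_r(t_rz;q)_{\infty}}
\prod_{j>1}\frac{(zz_j^{\pm1};q)_{\infty}}{(tzz_j^{\pm1};q)_{\infty}}.
\]
This function is holomorphic near the closed unit disc, since a pole coming
from $t_r=\pm1$ is cancelled by the numerator. Moreover,
\[
\frac{\omega(qz)}{\omega(z)}=\frac{\prod_r(1-t_rz)}{(1-z^2)(1-qz^2)}
\prod_{j>1}\frac{1-tzz_j^{\pm1}}{1-zz_j^{\pm1}}.
\]
The function to be integrated against $dz/z$ is therefore
\[
(z^{-1}-qz)\,\pi(z)\,\omega(qz)\,\omega(1/z)\,
f(qz,z^{-1},z_2,z_2^{-1},\dots).
\]
It is holomorphic for $1\leq\abs{z}\leq1/q$, and it changes sign under
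$z\mapsto1/qz$. Move the contour to $z=q^{-1/2}e^{\mathrm i\vartheta}$. The
integrand is then odd in $\vartheta$, so the integral vanishes.
\end{proof}

\begin{lemma}\label{lemrec}
Let $L$ be admissible with $LE(g_{a,b})=0$. Then the numbers
$h_{\la}=L(P_{\la'})$ satisfy \eqref{rec} with the roles of $q$ and $t$
interchanged. This also holds for $t=0$.
\end{lemma}

\begin{proof}
Fix a partition $\la$ with at most $N$ parts. Put $L^0=L(P_{\la})$,
$L_i^{\pm}=\psi_i^{\pm}L(P_{\la\pm\e_i})$ and $u_i^*=q^{-\la_i}t^{i-1}$. Then
\begin{gather*}
\sum_i(L_i^+-L_i^-)=0,\qquad
\sum_iu_i\bigl(abL_i^+-(a+b)L^0+L_i^-\bigr)=0,\\
\sum_iu_i^*\bigl(L_i^+-(a+b)L^0+abL_i^-\bigr)=0.
\end{gather*}
The first relation is $LB_0=0$, and the second follows from \eqref{Ez}. The
third is the second applied to $\la^*$, combined with $L(\bar f)=L(f)$.

Add the first relation to the second, and add $abt^{N-1}$ times the first to
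the third. Since $u_iu_i^*=t^{N-1}$, we get
\begin{align*}
\sum_i(1+abu_i)L_i^+&=(a+b)\sum_iu_iL^0+\sum_i(1-u_i)L_i^-,\\
\sum_iu_i^*(1+abu_i)L_i^+&=(a+b)\sum_iu_i^*L^0-ab\sum_iu_i^*(1-u_i)L_i^-.
\end{align*}
If $\la_N=0$ then $u_N=1$, so only partitions occur. Now insert
\eqref{monic}, conjugate all partitions and interchange $q$ and $t$. A
square $(i,j)$ that is added has $u_j=q^{N-j}t^{i-1}$ and
$u_j^*=q^{j-1}t^{1-i}$. One that is removed has $u_j=q^{N-j}t^{i}$ and
$u_j^*=q^{j-1}t^{-i}$. The two equations thus become \eqref{rec}. No step
involves division by $t$ before the interchange, so the argument applies at
$t=0$.
\end{proof}

Uniqueness in Theorem~\ref{thm1} follows from Lemma~\ref{lemtri}.
Lemma~\ref{lemint} with $\pi=1$ gives
\begin{equation}\label{key}
I\bigl(E(g_{a,b})f;q,t;a,b,\pm t^{1/2}\bigr)=0.
\end{equation}
By Lemma~\ref{lemrec}, the numbers $I(P_{\la'}(y;t,q);t,q;a,b,\pm q^{1/2})$
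therefore solve \eqref{rec}. By \eqref{coef} they are the coefficients in
\eqref{masterk}. By \eqref{limit} they tend to the coefficients of the right
side of \eqref{master} as $k\to\infty$. Passing to the limit in \eqref{rec}
proves the case $k=\infty$.

It remains to prove \eqref{q0}. The recursion in Lemma~\ref{lemtri} is
regular at $q=0$, so we only have to check that \eqref{q0} solves
\eqref{rec} there. Write $m_i=m_i(\la)$, and write \eqref{q0} as
$h_{\la}=\prod_{1\leq i<N}R_i(m_i)$. For $1\leq i<N$ put
\[
U_i=\frac{R_i(m_i+1)}{R_i(m_i)},\qquad
D_i=(1-t^{m_i})\frac{R_i(m_i-1)}{R_i(m_i)},
\]
with $D_i=0$ if $m_i=0$. Also put $U_0=D_0=1$, $U_N=1+abt^{m_N}$ and
$D_N=1-t^{m_N}$. Let $\tau_i=a+b$ for odd $i$ and $\tau_i=1+ab$ for even $i$.
Then \eqref{RS} gives
\begin{equation}\label{UD}
U_i=\tau_i-abD_i\qquad(0\leq i\leq N).
\end{equation}

At $q=0$, adding a square to column $j>1$ of $\la$ has $\psi=1-t^{m_{j-1}}$,
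and adding one to column $1$ has $\psi=1$. Removing a square from column $j$
has $\varphi=1-t^{m_j}$. The corresponding terms of \eqref{rec1} are
therefore $D_{j-1}U_jh_{\la}$ and $U_{j-1}D_jh_{\la}$, and these vanish when
the move is impossible. By \eqref{UD},
\[
\sum_{j=1}^N(D_{j-1}U_j-U_{j-1}D_j)
=\sum_{j=1}^N(\tau_jD_{j-1}-\tau_{j-1}D_j)=(a+b)t^{m_N},
\]
where $m_N=0$ if $N=\infty$. This is \eqref{rec1}. In \eqref{rec2} only the
first column contributes, and the equation is $t^{-l(\la)}$ times
\eqref{UD} with $i=1$. \qed

\subsection{Proof of Theorem~\ref{thm2}}

In each case we write down a functional and show that it equals the relevant
integral. We identify a functional $L$ with the function
$\la\mapsto L(\hat P_{\la})$ on dominant weights, and we use the notation
\[
\langle z;x\rangle=z+z^{-1}-x-x^{-1}=[zx][z/x].
\]

Products over pairs of rows are converted to products over squares as
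follows. For a partition $\la$ with at most $N$ parts and a nowhere
vanishing function $G$,
\begin{equation}\label{tele}
\prod_{i<j}\prod_{r=0}^{\la_i-\la_j-1}\frac{G(r,j-i)}{G(r,j-i-1)}
=\prod_{s\in\la}\frac{G(a'(s),N-1-l'(s))}{G(a(s),l(s))}.
\end{equation}
Indeed, let $s$ be the square in row $i$ with $a(s)=r$. Then
$r<\la_i-\la_j$ if and only if $j-i>l(s)$, so the product over $j$
telescopes. Finally, $a(s)$ and $a'(s)$ take the same values along a row.

We start with the simplest of the three identities.

\begin{proof}[Proof of \eqref{B3}]
Let $\gamma=(qt)^{1/4}$ and
\[
V(\la)=\prod_{i<j}\prod_{r=0}^{\la_i-\la_j-1}
\frac{[q^{r+1/2}t^{j-i-1/2}]}{[q^{r+1/2}t^{j-i+1/2}]},\qquad
R(z)=\prod_{j=1}^N
\frac{\langle z/u_j;t/\gamma\rangle}{\langle z/u_j;\gamma\rangle}.
\]
Clearly $V(\la^*)=V(\la)=V(\la+(1^N))$. We claim that
\begin{equation}\label{Vratio}
A_i^{\pm}\,\frac{V(\la\pm\e_i)}{V(\la)}=\prod_{j\neq i}
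\frac{\langle\gamma^{\pm1}u_i/u_j;t/\gamma\rangle}
{\langle\gamma^{\pm1}u_i/u_j;\gamma\rangle}.
\end{equation}
With $x=u_i/u_j$, the contribution of $j$ to either side is
\[
\frac{[t^{\pm1}x]\,[(q/t)^{\pm1/2}x]}{[x]\,[(qt)^{\pm1/2}x]}.
\]
If $\la\pm\e_i$ is not dominant, then $x=t^{\mp1}$ for $j=i\mp1$, and the
right side of \eqref{Vratio} vanishes as it should.

The function $R$ has at most simple poles, at the distinct points
$\gamma^{\pm1}u_i$. Put $C=\langle\gamma;t/\gamma\rangle\neq0$. The residue of
$R(z)/z$ at $\gamma^{\pm1}u_i$ is $\pm C/(\gamma-\gamma^{-1})$ times
\eqref{Vratio}. Also $R(0)=1$, and $R(z)=1+Cz^{-1}\sum_ju_j+O(z^{-2})$ at
infinity. The residue theorem for $R(z)/z$ and for $R(z)$ gives
\begin{align*}
\sum_{i,\pm}\pm A_i^{\pm}V(\la\pm\e_i)&=0,\\
\sum_{i,\pm}\pm\gamma^{\pm1}u_iA_i^{\pm}V(\la\pm\e_i)
&=(\gamma-\gamma^{-1})V(\la)\sum_iu_i.
\end{align*}
By \eqref{Pieri} and \eqref{Ez}, these say that $VB_0=0$ and
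$VE(g_{1,-\gamma^2})=0$. Since $V(0)=1$, equation \eqref{key} and
Lemmas~\ref{lemrec} and~\ref{lemtri} show that $V$ is the integral with
$\bt=(1,-(qt)^{1/2},\pm t^{1/2})$.

Now use \eqref{eval}, and \eqref{tele} with
$G(r,d)=(1-q^rt^{d+1})/(1-q^{r+1/2}t^{d+1/2})$. This gives
\[
I(P_{\la})=\prod_{s\in\la}
\frac{1-q^{a(s)+1/2}t^{l(s)+1/2}}{1-q^{a(s)}t^{l(s)+1}}\cdot
\frac{1-q^{a'(s)}t^{N-l'(s)}}{1-q^{a'(s)+1/2}t^{N-l'(s)-1/2}}.
\]
By \eqref{coef} this is \eqref{B3}.
\end{proof}

For the other two identities we sort the rows by parity. For a dominant
weight $\la$ and $\sigma=\pm1$ put
\[
\sigma_i=(-1)^{\la_i+i-1},\qquad c=\frac12\sum_i\sigma_i,\qquad
\xi=\prod_iu_i^{\sigma_i/2},\qquad S_{\sigma}=\sum_{i:\,\sigma_i=\sigma}u_i.
\]
A partition has empty $2$-core exactly when $c=0$. Let $S=S_1-S_{-1}$. If
$\sigma_i=\sigma$ and $z=q^{\pm1/2}u_i$, then the move $\la\to\la\pm\e_i$ has
the effect
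\begin{equation}\label{move}
c\to c-\sigma,\qquad\xi\to\xi z^{-\sigma},\qquad S\to S-\sigma\alpha z.
\end{equation}
Here and below
\[
\alpha=q^{1/2}+q^{-1/2},\qquad\beta=tq^{-1/2}+t^{-1}q^{1/2}.
\]
Define
\[
W(\la)=\prod_{i<j}\prod_{r=0}^{\la_i-\la_j-1}v(r,j-i),\qquad
v(r,d)=\begin{cases}
1/\bigl([q^rt^{d+1}][q^{r+1}t^d]\bigr)&\text{$r+d$ even,}\\[1mm]
[q^rt^d][q^{r+1}t^{d-1}]&\text{$r+d$ odd.}
\end{cases}
\]
Let $W_m$ be the function equal to $W$ where $c=m$, and to zero elsewhere.

\begin{lemma}\label{lemres}
For $\sigma=\pm1$ and $\ell\in\Z$, define $\rho_{\sigma}(\ell)$ by
\[
\sum_{i:\,\sigma_i=\sigma}\,\sum_{\pm}\pm(q^{\pm1/2}u_i)^{\ell}
A_i^{\pm}W(\la\pm\e_i)=[q]\,W(\la)\,\rho_{\sigma}(\ell).
\]
Then
\begin{enumerate}
\item[(i)] $\rho_{\sigma}(\ell)=0$ if $\abs{\ell}<2\sigma c$;
\item[(ii)] $\rho_{\sigma}(2)=\xi^{2\sigma}$ if $c=\sigma$;
\item[(iii)]
$\rho_{\sigma}(1)=\xi^{2\sigma}(\alpha S_{\sigma}-\beta S_{-\sigma})$ if $c=0$.
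\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=u_i/u_j$. The contribution of $j\neq i$ to
$A_i^{\pm}W(\la\pm\e_i)/W(\la)$ is
\begin{align*}
\frac{1}{[x][q^{\pm1}x]}&=\frac{1}{\langle q^{\pm1/2}x;q^{1/2}\rangle}
&&\text{if $\sigma_j=\sigma_i$},\\
[t^{\pm1}x][(q/t)^{\pm1}x]&=\langle q^{\pm1/2}x;tq^{-1/2}\rangle
&&\text{if $\sigma_j\neq\sigma_i$}.
\end{align*}
For $j>i$ this is read off from $v$, because $\sigma_i=\sigma_j$ exactly when
$\la_i-\la_j+j-i$ is even. The case $j<i$ follows on inverting $x$ and
reversing the sign $\pm$. If $\la\pm\e_i$ is not dominant, then $j=i\mp1$ has
$\sigma_j\neq\sigma_i$ and $[t^{\pm1}x]=0$, so the product of these
contributions vanishes. Hence $\rho_{\sigma}(\ell)$ is the sum of the
residues of $z^{\ell-1}R_{\sigma}(z)$ at the distinct points
$z=q^{\pm1/2}u_i$ with $\sigma_i=\sigma$, where
\[
R_{\sigma}(z)=
\frac{\prod_{j:\,\sigma_j=-\sigma}\langle z/u_j;tq^{-1/2}\rangle}
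{\prod_{j:\,\sigma_j=\sigma}\langle z/u_j;q^{1/2}\rangle}.
\]
The only other possible poles are $0$ and $\infty$. So $\rho_{\sigma}(\ell)$
is the coefficient of $z^{-\ell}$ in the expansion of $R_{\sigma}$ at
$\infty$, minus the same coefficient at $0$. We have
$R_{\sigma}(z)=O(z^{2\sigma c})$ at $0$, and at $\infty$
\[
R_{\sigma}(z)=\xi^{2\sigma}z^{-2\sigma c}
\bigl(1+(\alpha S_{\sigma}-\beta S_{-\sigma})z^{-1}+O(z^{-2})\bigr).
\]
All three claims follow.
\end{proof}

Put $w=q^{1/2}z$ and $B_1=E(w-w^{-1})$. By \eqref{Pieri} and \eqref{Ez}, any
functional $L$ satisfies
\begin{equation}\label{LB}
(LB_{\ell})(\la)=\sum_{i,\pm}\pm(q^{\pm1/2}u_i)^{\ell}A_i^{\pm}L(\la\pm\e_i)
\qquad(\ell=0,1).
\end{equation}
Both $\la\mapsto\la^*$ and $\la\mapsto\la+(1^N)$ preserve $W$ and change the
sign of $c$. On weights with $c=0$, the first map preserves $\xi$ and the
second inverts it.

\begin{proof}[Proof of \eqref{B1}]
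By \eqref{move} and \eqref{LB}, the function $W_0B_{\ell}$ is supported on
$c=\pm1$, where it equals $[q]W\rho_c(\ell)$. For $\ell=0,1$ this is zero by
Lemma~\ref{lemres}(i). Thus $W_0$ is admissible and $W_0B_1=0$. Now
$w-w^{-1}$ is a multiple of $g_{q^{1/2},-q^{1/2}}$, and $W_0(0)=1$. So
\eqref{key} and Lemmas~\ref{lemrec} and~\ref{lemtri} identify $W_0$ with the
integral for $\bt=(\pm q^{1/2},\pm t^{1/2})$. In particular, for a partition
$\la$ we have $I(P_{\la})=0$ unless $\core(\la)=0$.

By \eqref{eval},
\begin{equation}\label{PW}
P_{\la}(y^0)W(\la)=\prod_{i<j}\prod_{r=0}^{\la_i-\la_j-1}F(r,j-i),
\end{equation}
where
\[
F(r,d)=\begin{cases}
1/\bigl([q^rt^d][q^{r+1}t^d]\bigr)&\text{$r+d$ even,}\\[1mm]
[q^rt^{d+1}][q^{r+1}t^{d-1}]&\text{$r+d$ odd.}
\end{cases}
\]
We have $F(r,d)=G(r,d)/G(r,d-1)$, where $G(r,d)$ is $1/[q^{r+1}t^d]$ for even
$r+d$ and $[q^rt^{d+1}]$ for odd $r+d$. Apply \eqref{tele} and then
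\eqref{coef}. For $\core(\la)=0$, the coefficient of $P_{\la}(x;q,t)$ on the
right of \eqref{B1} is found to be
\[
\frac{\prod_{\eps(s)=1}[q^{a(s)}t^{l(s)+1}]}
{\prod_{\eps(s)=-1}[q^{a(s)+1}t^{l(s)}]}\cdot
\frac{\prod_{i+j\text{ even}}[q^{N-j+1}t^{i-1}]}
{\prod_{i+j\text{ odd}}[q^{N-j}t^{i}]}.
\]
Each of the four products has $\abs{\la}/2$ factors. Substituting
$[x]=-x^{-1/2}(1-x)$ yields the binomials of $\kappa^{(k)}_{\la}$, multiplied
by
\[
\eta_{\la}^{1/2}\prod_{s\in\la}\bigl(q^{a(s)}t^{l(s)}\bigr)^{-\eps(s)/2}.
\]
By \eqref{stat} and its conjugate,
$\eta_{\la}=\prod_s(q^{-a(s)-2a'(s)}t^{l(s)+2l'(s)})^{\eps(s)}$. The monomial
is therefore $\prod_s(q^{1-\la_i}t^{i-1})^{\eps(s)}$, as required.
\end{proof}

\begin{proof}[Proof of \eqref{B2}]
Let $I$ be the integral with $\bt=(\pm1,\pm(qt)^{1/2})$, and let
\[
U=\frac{\xi+\xi^{-1}}{t^{k/2}+t^{-k/2}}\,W_0.
\]
We have $\xi(0)=t^{k/2}$. Building a partition $\la$ with empty $2$-core one
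square at a time, \eqref{move} gives $\xi(\la)=t^{k/2}\eta_{\la}^{-1}$.
Conjugating $\la$ and interchanging $q$ and $t$ inverts $\eta_{\la}$. In view
of \eqref{coef} and the previous proof, it is therefore enough to show that
$I=U$.

Equation \eqref{key} does not apply to $I$. However, Lemma~\ref{lemint} with
$\pi(z)=z^{-2}(1-tz^2)(t-q^2z^2)$ gives $IE(g)=0$ for
\[
g(z)=z^{-3}(1-z^2)(1-qtz^2)(t-q^2z^2).
\]
We show that $U$ satisfies the same relation. We then deduce $I=U$ by
reduction to $t=0$, where the relation has only three terms.

\smallskip
\emph{Step 1: $U$ is admissible and $UE(g)=0$.}
Let $L=\xi W_0$. By \eqref{move} and \eqref{LB}, $LB_{\ell}$ is supported on
$c=\pm1$, where it equals $[q]\,\xi W\rho_c(\ell-c)$. Parts (i) and (ii) of
Lemma~\ref{lemres} give
\[
LB_0=0,\qquad LB_1=[q]\,\xi^{-1}W_{-1}.
\]
Next, $(\xi^{-1}W_{-1})B_0$ is supported on $c\in\{-2,0\}$. For $c=-2$ it
equals $[q]\,\xi^{-1}W\rho_{-1}(-1)=0$, and for $c=0$ it equals
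$[q]\,\xi^{-1}W\rho_1(1)$. Since $(S_1+S_{-1})L=LE(1)$, part (iii) gives
\[
LB_1B_0=[q]^2(\alpha S_1-\beta S_{-1})L
=[q]^2\Bigl(\frac{\alpha-\beta}{2}\,LE(1)+\frac{\alpha+\beta}{2}\,SL\Bigr).
\]
By \eqref{move} again,
\[
(SL)B_0=S\cdot(LB_0)-\alpha c\cdot(LB_1)=\alpha\,LB_1,
\]
because $LB_1$ is supported on $c=-1$. Hence
\[
LB_1B_0^2=[q]^2\Bigl(\frac{\alpha-\beta}{2}\,LE(1)B_0
+\frac{\alpha(\alpha+\beta)}{2}\,LB_1\Bigr).
\]
Since $LB_0=0$, equation \eqref{comm} gives
$LE(\phi)B_0=[q]\,LE((w+w^{-1})\phi)$ for every Laurent polynomial $\phi$.
The last display thus says that $LE(\tilde g)=0$, where
\begin{align*}
\tilde g&=(w-w^{-1})(w+w^{-1})^2-\frac{(\alpha-\beta)[q]}{2}(w+w^{-1})
-\frac{\alpha(\alpha+\beta)}{2}(w-w^{-1})\\
&=w^3-\Bigl(q+\frac tq+\frac1t\Bigr)w
+\Bigl(\frac1q+\frac qt+t\Bigr)w^{-1}-w^{-3}\\
&=w^{-3}(w^2-q)(w^2-1/t)(w^2-t/q).
\end{align*}
This is a nonzero multiple of $g$.

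Replacing every $\sigma_i$ by $-\sigma_i$ inverts $\xi$, fixes $W_0$, and
leaves \eqref{move} and Lemma~\ref{lemres} valid. So $\xi^{-1}W_0$ also
satisfies both relations, and therefore $UB_0=UE(g)=0$. The two invariance
properties of $U$ follow from the remarks after \eqref{LB}.

\smallskip
\emph{Step 2: $I(P_{\la})$ and $U(P_{\la})$ are regular at $t=0$.}
For fixed $0<q<1$ the density of $I$ is nonnegative, not identically zero,
and continuous in $(z,t)$ for $0\leq t<1$. Hence $I(P_{\la})$ stays bounded
as $t\to0$, which proves the claim for $I$.

For $U$ we may assume $c=0$. Put $n_r=\sigma_1+\dots+\sigma_r$, so that
$n_N=0$ and
\[
\sum_{i<j}(j-i)\sigma_i\sigma_j=\sum_{r=1}^{N-1}n_r(n_N-n_r)=-\sum_rn_r^2.
\]
For $\la=0$ this sum is $-k$. The factor $F(r,d)$ has order $(-1)^{r+d}d$ in
$t$. So \eqref{PW} has order
\[
\frac12\sum_{i<j}(j-i)\bigl((-1)^{j-i}-\sigma_i\sigma_j\bigr)
=\frac12\Bigl(\sum_rn_r^2-k\Bigr).
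\]
The order of $\xi$ is $\frac12\sum_i\sigma_i(N-i)=\frac12\sum_rn_r$. The two
terms of $U(P_{\la})$ therefore have orders $\frac12\sum_rn_r(n_r\pm1)$, and
both are nonnegative.

\smallskip
\emph{Step 3: $I=U$.}
Suppose that $D=I-U$ is nonzero. By Step 2, the orders in $t$ of the nonzero
values $D(P_{\la})$ have a minimum. Divide $D$ by that power of $t$ and set
$t=0$. The result is a nonzero admissible functional $D_0$ at $t=0$. It
vanishes on the polynomial $1$, and hence on $y_1\cdots y_N$.

At $t=0$ we have $g=-q^2g_{1,-1}$, so $D_0E(g_{1,-1})=0$. By
Lemma~\ref{lemrec}, after renaming $q$ as $t$, the numbers
$h_{\la}=D_0(P_{\la'})$ solve \eqref{rec} with $q=0$ and $ab=-1$. In that
case the prefactor in Lemma~\ref{lemtri} vanishes only for $\nu=(N)$. But
$h_0=D_0(1)=0$ and $h_{(N)}=D_0(y_1\cdots y_N)=0$. By induction all $h_{\la}$
vanish, so $D_0=0$. This contradiction completes the proof.
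\end{proof}

\section{$\la$-rings}\label{sec4}

We use square brackets for plethystic substitution in this section. Let
$\Exp[f]=\exp(\sum_{r\geq1}p_r[f]/r)$, and let $\Log$ be its inverse. The
modified Macdonald polynomials $\tilde H_{\la}$ are defined by
\begin{equation}\label{mod}
P_{\la}[\X;q,t]=\tilde H_{\la}[(1-t)\X;q,1/t]
\prod_{s\in\la}\frac{t^{l(s)}}{1-q^{a(s)}t^{l(s)+1}}.
\end{equation}
They are polynomial in their two parameters, and $\tilde H_{\la}[\X;0,0]$ is
the complete symmetric function of degree $\abs{\la}$; see \cite{HHL}.

The following is the conjecture of Letellier and Rodriguez-Villegas
\cite{LRV}. In it, $m_{\mu}$ denotes a monomial symmetric function.

\begin{corollary}\label{cor2}
For indeterminates $z$ and $w$,
\begin{multline*}
\Log\biggl[\sum_{\la}\prod_{s\in\la}
\frac{z^{2a(s)+1}-w^{2l(s)+1}}
{(z^{2a(s)+2}-w^{2l(s)})(z^{2a(s)}-w^{2l(s)+2})}\,
\tilde H_{\la}[\Y;z^2,w^2]\biggr]\\
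=\frac{1}{(z^2-1)(1-w^2)}
\Bigl((z-w)m_{(1)}[\Y]+\frac{m_{(2)}[\Y]}{z^2+1}+m_{(1,1)}[\Y]\Bigr).
\end{multline*}
\end{corollary}

\begin{proof}
Change the sign of every $x_i$ in \eqref{L3}, and use
$(-u;q)_{\infty}=(u^2;q^2)_{\infty}/(u;q)_{\infty}$. This gives
\begin{multline*}
\sum_{\la}(-1)^{\abs{\la}}\zeta_{\la}P_{\la}[\X;q,t]\\
=\Exp\biggl[\frac{(qt)^{1/2}-1}{1-q}\,p_1[\X]+\frac{1-qt}{1-q^2}\,p_2[\X]
+\frac{1-t}{1-q}\cdot\frac{p_1[\X]^2-p_2[\X]}{2}\biggr].
\end{multline*}
Set $q^{1/2}=z$, $t^{1/2}=1/w$ and $\X=\Y/(w-w^{-1})$, so that
$(1-t)\X=\Y/w$. By \eqref{mod}, the left side becomes the sum in the
statement. Since $p_r[\X]=p_r[\Y]/(w^r-w^{-r})$, the argument of $\Exp$
multiplied by $(z^2-1)(1-w^2)$ becomes
\[
(z-w)p_1[\Y]+\frac{p_1[\Y]^2}{2}
+\frac{1}{1+w^2}\Bigl(\frac{w^2-z^2}{1+z^2}-\frac{w^2-1}{2}\Bigr)p_2[\Y].
\]
The coefficient of $p_2[\Y]$ simplifies to $1/(1+z^2)-1/2$. The claim
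follows from $p_2=m_{(2)}$ and $(p_1^2-p_2)/2=m_{(1,1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Since $h^{(\infty)}_{(1)}=(a+b)/(1-q)$, we must have $b=-a$. The right side
of \eqref{master} is then
\[
\Pi(x)\prod_{i\geq1}\frac{(a^2x_i^2;q^2)_{\infty}}{(x_i^2;q^2)_{\infty}}.
\]
For $a^2=1$ only partitions with even columns occur in its expansion, and
for $a^2=qt$ only partitions with even rows \cite[p.~349]{M}. Both kinds have
empty $2$-core. The case $a^2=t$ is \eqref{L1}.

For the converse take the $2$-core $\delta=(3,2,1)$. Then
$h^{(\infty)}_{\delta}$ is a polynomial in $a^2$ of degree at most three. It
already has the roots $1$, $t$ and $qt$, so it suffices to show that it is
not identically zero. Its coefficient of $a^6$ is the coefficient of
$P_{\delta}(x;q,t)$ in $\prod_i(x_i^2;q^2)_{\infty}$. By the dual Cauchy
identity \cite[VI, (5.4)]{M}, this equals $P_{\delta}[\Y/(1-q);t,q]$
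evaluated at the two-letter alphabet $(y_1,y_2)=(1,-1)$. By \eqref{mod} it is
a nonzero multiple of $\tilde H_{\delta}(1,-1;t,1/q)$. This polynomial in $t$
and $1/q$ has constant term $\sum_{i=0}^6(-1)^i=1$, so it is nonzero.
\end{proof}

\end{document}
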